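\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\pv}{\operatorname{prev}}

\begin{document}
\title{Beyond the Runs Theorem by hand: a partial result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A computer search in \cite{beyond} shows that a binary word of length $n$ has
fewer than $\frac{22}{23}n$ runs. We do not recover that theorem at full
strength. Without a computer, we prove the bound $\frac{22}{23}(n+14)$ for a
class of words that includes the run-rich words of \cite{simpson}, and the
weaker bound $\frac{51}{52}(n+14)$ for all binary words.
\end{abstract}
\maketitle

\section{Introduction}
Kolpakov and Kucherov \cite{KK} proved that the number of runs is linear in the
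length $n$ of the word, and Bannai et al.\ \cite{runs} gave a short proof that
it is less than $n$. For binary words, Fischer, Holub, I and Lewenstein
\cite{beyond} lowered the bound to $\frac{22}{23}n$, and Holub \cite{holub}
lowered the asymptotic constant to $\frac{183}{193}$. Both proofs need large
searches: for the constant $\frac{22}{23}$, the tree in \cite{holub} has over
76 million nodes. We know of no earlier proof by hand of a constant below~$1$.

Cut a binary word between every two equal neighbouring letters, and call the
pieces \emph{segments}. The word is \emph{tame} if its inner segments have
lengths $2$, $4$ or $5$, and no two neighbouring inner segments both have length
$2$ or both have length $5$. For instance, every product of the words
\[
\mathtt{101001011001010010110100},\qquad \mathtt{1010010110100},\qquad
\mathtt{10100101}
\]
is tame. Such products attain the density $0.9445\ldots$ \cite{simpson}. We show
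that the number $r(w)$ of runs in a binary word $w$ of length $n$ satisfies
\begin{align}
r(w)&\le\tfrac{22}{23}(n+14)\quad\text{if $w$ is tame},\label{tame}\\
r(w)&\le\tfrac{51}{52}(n+14)\quad\text{in general}.\label{gen}
\end{align}
This falls short of \cite{beyond} in two ways: the constant $\frac{22}{23}$ is
reached only for tame words, and there is an additive term.

Charging runs to Lyndon roots comes from \cite{runs}, and counting idle
positions comes from \cite{beyond}. Repeated roots are also used in \cite{CM},
and the description by nearest smaller suffixes is standard \cite{CR}. The step
that we believe to be new is to charge runs in the derivative of the word, using
a parity count. See \cite{runs,holub} for more of the history.

\section{Runs and Lyndon roots}
A \emph{run} is an interval whose length is at least twice its least period, and
which cannot be extended with that period. For a letter $a$, let $\prec_a$ be
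the lexicographic order in which $a$ comes first and a proper prefix precedes
its extensions. A \emph{Lyndon word} is smaller than all its nonempty proper
suffixes. It is unbordered, and every primitive word has exactly one Lyndon
conjugate.

\begin{definition}
A \emph{repetition} with period $P\ge2$ in a binary word $x$ is a maximal
interval with period $P$ and length at least $P$, whose factors of length $P$
are primitive. Its \emph{type} $a$ is the letter following it, or $\mathtt 0$ if
there is none. Its \emph{roots} are the starting positions of the
$\prec_a$-Lyndon words of length $P$ inside it.
\end{definition}

Let $x_k=a$. We write $\nx(k)$ for the nearest position to the right of $k$
whose suffix is $\prec_a$-smaller than $x[k..]$, the empty suffix being allowed.
We write $\pv(k)$ for the nearest such position to the left, or $0$ if there is
none. The first part of the next lemma is the basic observation of \cite{runs}.

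\begin{lemma}\label{root}
If $k$ is a root of a repetition with period $P$, then $\nx(k)=k+P$. Hence a
position is a root of at most one repetition. If $k+P$ is also a root of the
repetition, then $\pv(k+P)=\pv(k)$.
\end{lemma}
\begin{proof}
Let $a$ be the type and $v$ the Lyndon word at $k$; it begins with $a$. The
proper suffixes of $v$ are greater than $v$, so every suffix of $x$ starting
strictly inside $v$ is greater than $x[k..]$. The suffixes at $k$ and $k+P$ first
differ where the repetition ends, and there the second one has the letter $a$ or
is exhausted. Thus $\nx(k)=k+P$.

Let $s=\pv(k)$. All suffixes starting strictly between $s$ and $k+P$ are greater
than $x[k+P..]$. Suppose that $s>0$ and $x[k+P..]\prec_a x[s..]$. Then $x[s..]$
lies between two words beginning with $v$, so it begins with $v$, and $s+P\le k$
because $v$ is unbordered. Cancelling $v$ gives
$x[s+P..]\prec_a x[k+P..]\prec_a x[k..]$, contrary to the choice of~$s$.
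\end{proof}

An alternating word has at most one run, so assume that $w$ has $m\ge2$
segments. Extend the first and the last segment to length at least $8$. This
loses no run, preserves tameness, and gives a word of length $N\le n+14$, which
we again call $w$.

The segment lengths $\ell_1,\dots,\ell_m$ are the \emph{terms} of $w$. We write
sequences of terms like $544$, and $\|U\|$ is the sum of the terms of $U$. A term
is \emph{small} if it is at most $3$, and \emph{high} if it is at least $5$. A
\emph{small block} is a maximal sequence of consecutive small terms. Put
\[
B=\sum_{\ell_i\ge4}\bigl(\lfloor\ell_i/2\rfloor-2\bigr).
\]
There are $\#\{i:\ell_i\ge2\}-1$ runs of period $1$, and $\#\{i:\ell_i\ge4\}$
runs of period~$2$.

\section{Idle positions}
\subsection{Idle positions in the word}
This subsection is needed only for \eqref{gen}. Call a small block
\emph{regular} unless it begins with $3^k1$ for some $k\ge0$. Let $M$ be the
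total number of terms $1$, regular blocks, and occurrences of $4554$.

\begin{lemma}\label{word}
$r(w)\le N-B-M$.
\end{lemma}
\begin{proof}
The number of runs of period $1$ is $m-1$ minus the number of terms $1$. Charge
every other run to a root $k$ that is not its first position. Then
$w_{k-1}\ne w_k$, and there are $N-m$ such positions. By Lemma~\ref{root}, it
remains to exhibit enough of them that are not charged.

A segment of length $\ell\ge4$ has at least $\lfloor\ell/2\rfloor-1$ such roots,
of which only one is charged. This accounts for $B$. Up to exchanging the
letters, the beginning of a regular block gives one of the factors
\[
\mathtt{0101100},\qquad \mathtt{01(011)}^j\mathtt{00},\qquad
\mathtt{01(011)}^j\mathtt{010}\qquad(j\ge2).
\]
In the first, $\mathtt{011}$ starts at a root of the repetition
$\mathtt{10110}$, which is not a run. In the other two, one repetition has $j$
roots. Finally, $4554$ gives $\mathtt{(01011)}^3\mathtt{0100}$, with two roots
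preceded by $\mathtt 1$.
\end{proof}

\subsection{Idle positions in the derivative}
The \emph{derivative} $d$ of $w$ is given by $d_k=w_k+w_{k+1}\bmod 2$. Thus
\[
d=\mathtt1^{\ell_1-1}\mathtt0\,\mathtt1^{\ell_2-1}\mathtt0\cdots
\mathtt0\,\mathtt1^{\ell_m-1}.
\]
From now on, $\nx$, $\pv$, roots and repetitions refer to $d$. Put $w_0=1-w_1$
and $d_0=\mathtt1$. A factor of $d$ is \emph{even} or \emph{odd} according to its
number of ones. The \emph{left part} of $k$ is $d[\pv(k)..k-1]$. The position $k$
is \emph{turning} if its left part and $d[k..\nx(k)-1]$ are both odd, that is, if
\[
w_{\pv(k)}\ne w_k\ne w_{\nx(k)}.
\]

\begin{claim}\label{turn}
At least $\sum_i\lfloor\ell_i/2\rfloor-\frac32$ positions are turning.
\end{claim}
\begin{proof}
Fix $a$. List $0$, the positions $k$ with $d_k=a$, and $N$, and count the changes
of the letter of $w$ along the list. Delete the inner members in decreasing
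$\prec_a$-order of their suffixes. When $k$ is deleted, its neighbours are
$\pv(k)$ and $\nx(k)$. So the number of changes drops by two if $k$ is turning,
and stays the same otherwise. At most one change remains at the end.

Initially there are $N-m+1$ changes for $a=\mathtt1$. For $a=\mathtt0$ there are
at least $E-2$, where $E$ is the number of even terms. Since
$N-m+E=2\sum_i\lfloor\ell_i/2\rfloor$, the claim follows.
\end{proof}

The \emph{extent} of a repetition is its length plus one, which is the length of
the corresponding factor of $w$. A run of $w$ with period $p\ge3$ gives a
repetition of extent at least $2p$, and distinct runs give distinct repetitions.
Let $P$ be the period of this repetition.

If its Lyndon word is even, then $p=P$; there is a root, and no root is turning.
If it is odd, then $p=2P$ and there are at least three roots. By
Lemma~\ref{root}, the left parts of consecutive roots have opposite parities, so
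every second root is turning. In both cases we \emph{charge} the run to a root
that is not turning.

A position of $d$ is \emph{idle} if it is neither charged nor turning. Let $D$ be
the number of idle positions.

\begin{lemma}\label{der}
$r(w)\le N-B-D$.
\end{lemma}
\begin{proof}
By Claim~\ref{turn}, at most $N+\frac12-\sum_i\lfloor\ell_i/2\rfloor-D$ positions
are charged. Add the runs of periods $1$ and $2$.
\end{proof}

The discussion above also gives our only tool for finding idle positions.

\begin{claim}\label{tool}
Consider a repetition with period $P$ and $j$ roots.
\begin{enumerate}[(i)]
\item If its Lyndon word is even, it has at least $j-1$ idle roots, and $j$ if
its extent is less than $2P$.
\item If its Lyndon word is odd, it has at least $\lfloor j/2\rfloor-1$ idle
roots, and $\lfloor j/2\rfloor$ if its extent is less than $4P$. If the left part
of the first root is even, $\lfloor j/2\rfloor$ may be replaced by
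$\lceil j/2\rceil$.
\end{enumerate}
\end{claim}

\subsection{Reading repetitions from the terms}
A position of $d$ with the letter $\mathtt0$ reads the terms after it, and a
smaller sequence means a smaller suffix. A position that starts
$\mathtt1^{b-1}\mathtt0$ reads $b$ and then the later terms, and a \emph{greater}
sequence means a smaller suffix. Here $b$ may be only the end of a larger term.

A repetition is therefore a periodic sequence of terms with a primitive
\emph{pattern} $U$. Its period is $\|U\|$, and its parity is that of the number
of even terms in $U$. Its extent is the sum of its complete terms plus, at each
end, the minimum of the term found there and the term expected by the period.
There are two types.
\begin{itemize}
\item It is \emph{rising} if the term at its right end is greater than expected.
The roots are the occurrences of the greatest rotation of $U$, whose first term
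may be the end of a larger term.
\item It is \emph{falling} otherwise. The roots are the occurrences of the least
rotation of $U$.
\end{itemize}

\begin{example}\label{ex}
In $4454544$, the repetition with the odd pattern $45$ has the complete terms
$45454$ and the extent $4+22+4=30<36$. It is falling and has two roots, so one of
them is idle. The same holds if the last two terms are replaced by a small term,
or by $4$ and a small term.
\end{example}

A \emph{stretch} is a maximal sequence $b^k$ of equal terms. Put $\iota(2)=1$,
and $\iota(k)=\max(0,\lfloor k/2\rfloor-1)$ for $k\ne2$.

\begin{claim}\label{stretch}
A stretch $b^k$ with $2\le b\le5$ has at least the following number of idle
roots:
\begin{enumerate}[(a)]
\item $k-1$, if $b$ is odd;
\item $1$ for $k=1$ and $\lceil k/2\rceil-1$ for $k\ge2$, if $b$ is even and both
neighbours are greater;
\item $\iota(k)$, if $b$ is even and some neighbour is smaller;
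\item $1$, if $b$ is even, $k\in\{1,3\}$, the right neighbour is greater, and the
left part of the first root is even.
\end{enumerate}
\end{claim}
\begin{proof}
There are at least $k$ roots, and $k+1$ in case (b). The extent is less than $4b$
if $k=1$, or if $k=2$ and a neighbour is smaller. Apply Claim~\ref{tool}.
\end{proof}

\section{Counting by hand}
We treat two settings together. In the \emph{tame setting}, $w$ is tame and
$\mu=0$. In the \emph{general setting}, $w$ is arbitrary and $\mu=29$. An idle
position is worth $23$, an object counted by $M$ is worth $\mu$, and each
contribution of $1$ to $B$ is worth $23+\mu$. The \emph{gain} of a sequence of
terms is the worth assigned to it minus its sum. We show that the total gain is
nonnegative.

Each idle position below is a root of a specified repetition. By
Lemma~\ref{root}, different repetitions never supply the same position.

\subsection{Small blocks}
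In the tame setting, every small block is a single $2$, with gain at least $21$
by Claim~\ref{stretch}(b).

\begin{lemma}\label{small}
In the general setting, a small block $S$ has gain at least
$\max(19,\,29-\|S\|)$.
\end{lemma}
\begin{proof}
The block is regular or contains a $1$, which gives $29-\|S\|$. For the other
bound, write $S=Q_03Q_13\cdots3Q_t$ with $Q_i\in\{1,2\}^*$, and let $s(Q_i)$ be
the gain of $Q_i$ minus $3$. The gain of $S$ is $3+\sum s(Q_i)$, plus $29$ if $S$
is regular. Claim~\ref{stretch} gives the following.
\begin{itemize}
\item An empty $Q_0$ or $Q_t$ has $s=-3$. Any other empty $Q_i$ has $s\ge20$, by
(a).
\item If $Q_i=2^k$ with $k\ne0,2$, then $s\ge12$, by (b).
\item If $Q_i$ has $e\ge1$ terms $1$, then each of its at most $e+1$ stretches of
twos has gain at least $-6$, by (c). So $s\ge22e-9\ge13$.
\end{itemize}
A maximal series of $j$ consecutive $Q_i=22$ lies in a repetition with the even
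pattern $322$ and at least $j$ roots. It contributes at least $23(j-1)-7j$, which
is $-7$ for $j=1$ and positive otherwise. We let the preceding $Q_i$ pay this
$7$, which leaves it at least $5$. Only a series preceded by nothing, or by an
empty $Q_0$, remains unpaid. Hence a regular block has gain at least
$3+29-3-3-7=19$.

If $S$ is not regular, its first nonempty $Q_i=Q$ begins with $1$. All series are
paid, and the gain is at least $s(Q)-10$. There are three cases.

If $Q$ has two or more terms $1$, then $s(Q)\ge41$.

Let $Q=1\,2^k$ with $k\ge1$. The first root of the stretch $2^k$ has the even
left part $31$. By (c) and (d), the stretch has gain at least $13$, so
$s(Q)\ge38$.

Let $Q=1$, so that $s(Q)=25$. The gain is at least $22$ unless $Q$ pays for a
series with $j=1$, in which case it is at least $15$. If that series is followed
by anything other than an empty $Q_t$, we get $5$ more. Otherwise $S$ ends with
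$1322$ or $13223$. The repetition with pattern $322$ then has one root and extent
at most $13<14$, and we get $23$ more.
\end{proof}

\subsection{Between two high terms}
Let $T$ be the sequence between two consecutive high terms, and suppose that it
contains a small term. Write
\[
T=4^{k_0}S_14^{k_1}\cdots S_t4^{k_t},
\]
where the $S_i$ are the small blocks. By Claim~\ref{stretch}(c), the gain of
$4^k$ is at least $-g(k)$, where $g(k)=4k-23\iota(k)$. We have $g(0)=0$,
$g(1)=4$, $g(3)=12$, and $g(k)\le-3$ otherwise.

\begin{claim}\label{extra}
Let $T=4^kS4^l$ with $l\in\{0,1,3\}$. Then $T$ has one further idle position,
except possibly when
\begin{enumerate}[(i)]
\item $4^kS$ is odd, $S$ is a single term and $l>k$; or
\item $T=42$; or
\item $T=S$ and $S$ is even.
\end{enumerate}
\end{claim}
\begin{proof}
If $4^kS$ is odd, the even pattern $4^{k+1}S$ has a root in the preceding high
term. The repetition begins at this root. It continues after $S$ by $4l+4$ if
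$l\le k$, and otherwise by $4k+4$ plus the first term of $S$. Outside (i), this
is less than the period.

If $4^kS$ is even and $l\in\{1,3\}$, the first root of the stretch $4^l$ has the
even left part $5\,4^kS$, and Claim~\ref{stretch}(d) applies.

If $4^kS$ is even, $l=0$ and $k\ge1$, use the pattern $4^kS$. Its extent exceeds
its period by $4$ plus the last term of $S$. Outside (ii), this is less than the
period.
\end{proof}

\begin{lemma}\label{between}
The gain of $T$ is at least the value in the following table, except that in the
tame setting $T=42$ and $T=24$ have gain at least $17$.
\[
\begin{array}{l|cc}
&T\text{ ends with }44&\text{otherwise}\\\hline
\text{tame setting}&9&22\\
\text{general setting}&5&18
\end{array}
\]
\end{lemma}
\begin{proof}
Let $c_i$ be the gain of $4^{k_{i-1}}S_i$. The gain of $T$ is at least
$\sum c_i-g(k_t)$. In the tame setting $c_i\ge9$, and $c_i\ge17$ if
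$k_{i-1}\ne3$. In the general setting these bounds are $7$ and $15$. This settles
the case $k_t\notin\{0,1,3\}$, so assume that $k_t\in\{0,1,3\}$.

Let $t=1$. If Claim~\ref{extra} gives an idle position, the gain is at least
$30-g(k_1)$, which suffices. In the tame setting, the exceptions are $42$, $24$,
$2444$ and $442444$, with gains at least $17$, $17$, $9$ and $24$. In the general
setting, exception (iii) has gain at least $19$. In (i) and (ii), $S_1$ has gain
at least $26$, which leaves at least $22$ if $k_1\le1$ and at least $10$ if
$k_1=3$.

Let $t\ge2$. In the tame setting it suffices to have $\sum c_i\ge26$. This can
fail only if $t=2$ and $k_0=k_1=3$. Then the even pattern $4442$ has two roots,
which adds $23$.

In the general setting it suffices to have $\sum c_i\ge22$. This can fail only if
$k_0=\dots=k_{t-1}=3$, and we show that then every $c_i$ can be taken at least
$11$. If $S_i$ has at most two terms, this follows from Lemma~\ref{small}.
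Otherwise choose $j\in\{1,2\}$ so that $4^jS_i$ is even. This pattern has a root
in a rising repetition. The extent exceeds the period by at most $4j$ plus the
first and last terms of $S_i$, which is less than the period. So the root is
idle.
\end{proof}

\subsection{Units}
Cut the sequence of terms before every high term. We get \emph{units} $hT$, where
$h$ is high and $T$ has no high term. For $h=5$ the gains are bounded as follows.
\begin{itemize}
\item If $T$ has a small term, subtract $5$ from the bounds in
Lemma~\ref{between}.
\item By Claim~\ref{stretch}(b), the units $54$, $544$, $5444$, $54444$ have
gains at least $14$, $-13$, $6$, $2$. The unit $5\,4^k$ with $k\ge5$ has gain at
least $17$.
\item The unit $5$ has gain at least $18$. If the next term is $5$, this follows
from Claim~\ref{stretch}(a). Otherwise we transfer $23$ to it from the next unit.
\end{itemize}
For $h\ge6$, take the bound for $5T$ (or $-5$ if $T$ is empty) and add the
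\emph{excess}
\[
(23+\mu)(\lfloor h/2\rfloor-2)-(h-5).
\]
The excess is at least $50$ in the general setting. In the tame setting only the
first and last units have $h\ge6$; there $h\ge8$, and the excess is at least
$42$.

Only the units $544$ have a deficit. A maximal \emph{series} of $j$ of them lies
in a repetition with the even pattern $544$ and at least $j$ roots. Its deficit
is thus at most $13$, and at most $3$ if $j\ge2$. The repetition is rising
exactly when the next unit is $5$, is $54$, or has $h\ge6$. The deficit is
covered as follows.
\begin{enumerate}[(A)]
\item If the previous unit does not end with $44$, that unit pays.
\item If it ends with $44$ and the repetition is falling, then $445$ occurs at
$j+1$ roots, and the series has gain at least $10$.
\item If it ends with $44$ and the repetition is rising, the next unit pays.
\end{enumerate}
Call what remains after all transfers and payments the \emph{balance}.

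\begin{claim}\label{balance}
In the general setting, every unit outside the series has nonnegative balance. In
the tame setting, every such unit has balance at least $4$, with three
exceptions:
\begin{itemize}
\item $54444$ has balance at least $2$;
\item $54$ has balance at least $1$;
\item $542$ or $524$, followed by a series with $j=1$, has balance at least $-1$.
\end{itemize}
\end{claim}
\begin{proof}
A unit with $h\ge6$ passes at most $23$ to the left. Without this and without its
excess, its balance would be at least $-18$, and at least $-5$ if it is the last
unit. The first unit passes nothing to the left. So the excess suffices.

The units $54$ and $5$ can afford one payment. If $54$ pays under both (A) and
(C), then Example~\ref{ex} adds $23$ to its gain. If $5$ pays under both, we have
an occurrence of $4554$, which is worth $29$ and does not arise in the tame
setting. Every other unit pays only under (A), and the bounds above apply.
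\end{proof}

It remains to deal with the last exception. Call $542\,544$ or $524\,544$ a
\emph{tight pair} if its second unit is a whole series. A \emph{chain} is a
maximal sequence of consecutive tight pairs.

\begin{lemma}\label{total}
In both settings, the total gain is nonnegative.
\end{lemma}
\begin{proof}
In the general setting this is Claim~\ref{balance}, so let $w$ be tame.

We first show that a chain has balance at least $-4$. Split it into maximal
groups of equal pairs. A group of $j$ pairs lies in a repetition with period
$24$, an even pattern and at least $j-1$ roots. So its balance is at least $-2$.

Where a pair $524\,544$ is followed by a pair $542\,544$, we see $24544542$. The
last $4$ is a falling stretch with extent $10<16$. Its root has the even left
part $245445$, so it is idle, and this pays for both groups. At most two groups,
the first and the last, remain unpaid.

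We now show that the units after a chain, up to the next chain or the end of the
word, have total balance at least $4$. We use the following consequence of
Example~\ref{ex}: a unit $54$ preceded by $44$ either has one further idle
position, or is followed by $5$, by $54$ or by the last unit, and so does not pay
under (A). Its balance is therefore at least $11$, unless it pays under (C) and
is followed by one of these three units.

The first unit after the chain is not $544$ and does not pay under (C). By
Claim~\ref{balance} and the last remark, it has balance at least $4$ unless it is
$54444$, which has balance at least $2$. In that case, consider what follows it.
\begin{itemize}
\item \emph{A tight pair.} The even pattern $445$ has a root at the last two
terms of $54444$, with extent at most $23<26$. This root is idle.
\item \emph{A falling series.} It has gain at least $10$, by (B).
\item \emph{A rising series.} The unit after it has balance at least $4$, or it
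is a unit $54$ followed by a unit of balance at least $1$. Together these supply
at least $2$.
\item \emph{Any other unit.} Its balance is at least $2$; for $54$ it is at least
$11$.
\end{itemize}
So every chain is paid for by the units that follow it.
\end{proof}

\section{Upper bound for finite words}
Lemma~\ref{total} says that
\[
23(B+D)+\mu(B+M)\ge N.
\]
By Lemmas~\ref{word} and~\ref{der}, both $B+D$ and $B+M$ are at most $N-r(w)$.
Hence $(23+\mu)(N-r(w))\ge N$. Since $N\le n+14$, the values $\mu=0$ and $\mu=29$
give \eqref{tame} and \eqref{gen}:
\[
r(w)\le\frac{22}{23}(n+14)\ \text{ for tame }w,\qquad
r(w)\le\frac{51}{52}(n+14)\ \text{ for all }w.
\]

\section{Conclusion}
For tame words, whose run density can exceed $0.9445$, the constant
$\frac{22}{23}$ follows from a parity count and a short list of repetitions. For
arbitrary words we did not reach it, and the patterns used here cannot do so.
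When the terms $5444$ are repeated, these patterns find one idle position in $d$
per $17$ letters and none in $w$. When $544513$ is repeated, they find one in $w$
per $22$ letters and none in $d$. No choice of weights can therefore give a
constant below $\frac{38}{39}$. A proof by hand of the full theorem of
\cite{beyond} would need further patterns, especially around segments of lengths
$1$ and~$3$.

\end{document}
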